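\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amstext, amsmath}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\bN}{{\mathbb{N}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fB}{{\mathfrak{B}}}
\newcommand{\fD}{{\mathfrak{D}}}
\newcommand{\fF}{{\mathfrak{F}}}
\newcommand{\rC}{{\mathrm{C}}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\Fth}{\mathbb{F}_\theta^+}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ltwo}{\ell^2}
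\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qforal}{\quad\text{for all}\quad}

\begin{document}
\title[Higher Rank Graphs on One Vertex]
{Atomic Representations and Periodicity\\ of Higher Rank Graphs on One Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Fth$ be a $k$-graph with one vertex.
We give a short proof of the theorem of Davidson and Yang that irreducible
atomic $*$-representations are dilations of group constructions, and that all
atomic $*$-representations decompose into these.
We also prove directly that $\ca(\Fth)$ is a bundle over $\bT^s$ with simple
fibre $\fA$, where $s$ is the rank of the symmetry group $H_\theta$.
Their formula $\ca(\Fth) \cong \rC(\bT^s) \otimes \fA$ follows when
$\bZ^k/H_\theta$ is torsion free. We show that it is false in general.
\end{abstract}

\maketitle

\section{Introduction}

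Among the higher rank graphs of Kumjian and Pask \cite{KP}, those with one
vertex are semigroups, and they generalize the free semigroups.
Their most concrete representations are the atomic ones, which permute an
orthonormal basis up to scalars.
These were classified by Davidson and Pitts \cite{DP} in rank 1, and by
Davidson, Power and Yang \cite{DPY} in rank 2.
Davidson and Yang \cite{DY} then treated every rank, and went on to describe
the graph C*-algebra. In this note we give elementary arguments for both parts
of their work.

Their main theorem on representations says that an atomic $*$-representation
with connected graph is the minimal $*$-dilation of a representation modelled
on an abelian group, that it is irreducible exactly when this model has no
symmetry, and that in general it is a direct integral over the dual of the
symmetry group. We prove all of this in Theorems~\ref{T:group} and
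\ref{T:decomp}.
The proof in \cite{DY} uses the existence theorem for dilations \cite{SZ}, a
maximality and diagonal argument to extend partial models, and two theorems
from \cite{DPY}, on scalars and on direct integrals. We use none of these.
The pigeonhole principle extends a suitably shifted tail to all of $\bZ^k$
with its periods intact. The group and the scalars are then read off from one
inner product, and the direct integral is a Fourier series.
This also repairs a gap, since the extension theorem of \cite{DY} fails if one
does not first shift the tail (Example~\ref{E:shift}).

The idea of pulling back until something repeats occurs in the case analysis
of \cite{DPY}, and the irreducible representations that we arrive at are the
familiar ones of \cite{CKSS,SW}.
The later work that we know of treats more general graphs, with other aims.
The decomposition theorem for permutative representations in \cite{FGJKP}
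concerns aperiodic orbits, and the classification in \cite{BSW} concerns
representations lifted from finite dimensional modules.

The second theorem of \cite{DY} asserts that
$\ca(\Fth) \cong \rC(\bT^s) \otimes \fA$ with $\fA$ simple, where $s$ is the
rank of the symmetry group $H_\theta \le \bZ^k$.
This cannot be proved as stated. Example~\ref{E:counter} is a 2-graph on one
vertex for which no such decomposition exists, so it also contradicts the
rank 2 version in \cite{DYperiod}.
What is true is that $\ca(\Fth)$ is induced from a simple C*-algebra, and is a
tensor product if $\bZ^k/H_\theta$ is torsion free (Theorem~\ref{T:structure}).
This corrected statement is essentially known.
Sims and Williams \cite{SW} obtain the induced algebra from groupoids; see
also \cite{KPS}. Yang \cite{Yang} embeds the algebra in a tensor product,
proves equality in the torsion free case, and shows by example that her
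embedding is the best possible in general. So we claim no priority for the
role of torsion.
Our proof needs neither groupoids nor the two approximately inner
expectations of \cite{DY}. Simplicity comes from compressing an operator to
one of its diagonal entries.

Numbered references to \cite{DY} are to the arXiv version of April 2008.

\section{Background}

A \textit{$k$-graph on one vertex} is a unital semigroup $\Fth$ with a
homomorphism $\deg : \Fth \to \bN_0^k$ such that each word of degree $p+q$ is
uniquely a product $uv$ with $\deg u = p$ and $\deg v = q$.
The words of degree $\ep_i$, the $i$th standard generator of $\bZ^k$, are
$e^i_1,\dots,e^i_{m_i}$, where $1 \le m_i < \infty$.
Write $\one = (1,\dots,1)$. We identify $\bT^k$ with the group of characters
of $\bZ^k$.

A \textit{$*$-representation} is a representation $\sigma$ of $\Fth$ by
isometries such that $\sum_{\deg u = p} \sigma(u)\sigma(u)^* = I$ for every
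$p$. The universal C*-algebra for these is $\ca(\Fth)$.
Inserting the relation for $p = \deg u + \deg v$ between $v^*$ and $u$ gives
\begin{equation}\label{E:swap}
 v^*u = \sum \{ ab^* : va = ub,\ \deg a = \deg u \} .
\end{equation}
Hence the elements $uv^*$ span a dense subspace of $\ca(\Fth)$.
Each $\phi \in \bT^k$ gives a gauge automorphism with
$\gamma_\phi(u) = \phi(\deg u)u$.
The average $\Phi = \int \gamma_\phi \,d\phi$ is a faithful expectation onto
the closed span $\fF$ of $\{uv^* : \deg u = \deg v\}$.
This is the closure of an increasing union of full matrix algebras, so it is
simple \cite{KP}.

\subsection{Dilations}
Suppose that a subspace $\cL$ is invariant for every $\sigma(u)^*$, and that
$\sigma(\Fth)\cL$ has dense span. Then $\cL$ is called \textit{coinvariant}
and \textit{cyclic}, and $\sigma$ is a \textit{minimal $*$-dilation} of its
compression $\rho$ to $\cL$. By \eqref{E:swap},
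\begin{equation}\label{E:unique}
 \ip{\sigma(u)\xi,\sigma(v)\eta} = \sum \ip{\rho(b)^*\xi,\rho(a)^*\eta}
 \qforal \xi,\eta \in \cL .
\end{equation}
So $\rho$ determines $\sigma$ up to unitary equivalence.
This is the uniqueness half of the dilation theorem of \cite{SZ}, and it is
all that we need.

\subsection{Tails}
A \textit{tail} $x$ is an infinite word with infinitely many letters from each
of the $k$ families. Formally, it is a family of words $x[p]$ of degree
$p \in \bN_0^k$ such that $x[p]$ is an initial segment of $x[q]$ whenever
$p \le q$. The tails form a compact space $\Omega$ in the product topology,
and $\Fth$ acts continuously on $\Omega$ by concatenation.
Every tail factors uniquely as
\[ x = x[p]\, T^p x . \]
The shifts $T^p$ are continuous surjections, and $T^{p+q} = T^pT^q$.

The \textit{class} $[x]$ consists of the tails $y$ with $T^p y = T^q x$ for
some $p$ and $q$. The \textit{symmetry groups} of $x$ and of $\Fth$ are
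\[
 H_x = \{ p-q : T^p x = T^q x \} \qand H_\theta = \bigcap_{x \in \Omega} H_x .
\]
Since the shifts commute, $H_x$ is a subgroup of $\bZ^k$ which depends only on
$[x]$. A tail is determined by the letters $(T^px)[\ep_i]$, so these
definitions agree with those of \cite{DY}.

\section{Atomic Representations}

A $*$-representation $\sigma$ is \textit{atomic} if there is an orthonormal
basis such that each $\sigma(u)$ takes basis vectors to unimodular multiples
of basis vectors. Call all such multiples \textit{standard vectors}.
Any two of them are parallel or orthogonal.

Let $\eta$ be standard. For each $p$, exactly one word $x[p]$ of degree $p$
has $\eta$ in the range of $\sigma(x[p])$. These words form a tail $x$, the
\textit{tail of $\eta$}. The vectors $\sigma(u)\eta$ and $\sigma(x[p])^*\eta$
are standard, with tails $ux$ and $T^px$. Standard vectors with different
tails are orthogonal.

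The \textit{graph} of $\sigma$ joins two basis vectors when a generator takes
one to a multiple of the other. Its components split $\sigma$ into a direct
sum. If the graph is connected and $\eta$ is standard, then \eqref{E:swap}
shows that every standard vector is a multiple of some $\sigma(uv^*)\eta$.
So the tails of the standard vectors fill out exactly one class $[\tau]$.
We call $H_\tau$ the \textit{symmetry group} of $\sigma$.

For any tail $\tau$ and any $\phi \in \bT^k$, there is an atomic
$*$-representation on $\ltwo([\tau])$ given by
\[ \pi_\phi(u)\delta_x = \phi(\deg u)\,\delta_{ux} . \]
It is irreducible. Indeed, the range projections of $\pi_\phi(\tau[n\one])$
decrease to the rank one projection onto $\delta_\tau$, and this vector is
cyclic for $\ca(\Fth)$.

\section{A group construction}\label{S:group}

The following notion comes from \cite{DPY,DY}.

\begin{defn}
Let $G = \bZ^k/K$. A \textit{group construction} is a representation $\rho$
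of $\Fth$ on $\ltwo(G)$ of the form
\[ \rho(e^i_t)\xi_{g-\ep_i} = \delta_{t,t^i_g}\,\alpha^i_g\,\xi_g , \]
with labels $t^i_g \in \{1,\dots,m_i\}$ and scalars $\alpha^i_g \in \bT$.
Its \textit{full symmetry group} consists of the translations of $G$ which
preserve all of the labels and scalars.
\end{defn}

The next lemma supplies the labels. It is the only combinatorial step in the
classification.

\begin{lem}\label{L:twosided}
For every tail $\tau$, there are tails $\omega_n \in [\tau]$, for
$n \in \bZ^k$, such that $T^p\omega_n = \omega_{n-p}$ for all
$p \in \bN_0^k$, and
\[ \omega_m = \omega_n \quad\text{if and only if}\quad m-n \in H_\tau . \]
\end{lem}

\begin{proof}
Choose finitely many generators $a_j - b_j$ of $H_\tau$ with
$T^{a_j}\tau = T^{b_j}\tau$, and fix $c \in \bN_0^k$ dominating all $a_j$ and
$b_j$. The set
\[ P = \{ x \in \Omega : T^{a_j}x = T^{b_j}x \text{ for all } j \} \]
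contains $\tau$ and is invariant under the shifts.
There are only finitely many words of degree $c$, so two of the tails
$T^{r\one}\tau$, $r \ge 0$, begin with the same one.
Write them as $wz$ and $z$, where $\deg w$ is a positive multiple of $\one$.
Then both belong to
\[ Q = \{ x \in P : x[c] = z[c] \} . \]

We claim that $wQ \subset Q$. For $0 \le a \le c$, factor
$w\,z[a] = v_a w_a$ with $\deg v_a = a$. Every $x \in Q$ begins with $z[a]$,
and therefore
\[ (wx)[a] = v_a \qand T^a(wx) = w_a T^a x . \]
Take $x = z$. Since $wz \in Q$, we get $v_c = z[c]$ and
$w_{a_j}T^{a_j}z = w_{b_j}T^{b_j}z$. The words $w_{a_j}$ and $w_{b_j}$ have
the same degree, so they are equal. The displayed formulas now show that
$wx \in Q$ for every $x \in Q$.

In particular, $w^l z \in P$ for all $l \ge 0$. Define
\[ \omega_n = T^{\,l\deg w - n}(w^l z) \]
for any $l \ge 0$ with $l \deg w \ge n$. This is independent of $l$, it lies
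in $P \cap [\tau]$, and $T^p\omega_n = \omega_{n-p}$.
Membership in $P$ says that $\omega_{n-a_j} = \omega_{n-b_j}$ for all $n$, so
the family is invariant under translation by $H_\tau$.
Conversely, if $\omega_m = \omega_n$ and $r \ge m,n$, then
$T^{r-m}\omega_r = T^{r-n}\omega_r$. Hence $m-n \in H_{\omega_r} = H_\tau$.
\end{proof}

Fix such a family for each class, and write $H = H_\tau$. Note that
\begin{equation}\label{E:cocycle}
 \omega_n[p+q] = \omega_n[p]\,\omega_{n-p}[q] .
\end{equation}
So for each subgroup $K \le H$ and each $\phi \in \bT^k$, there is a group
construction $\rho_{K,\phi}$ on $\ltwo(\bZ^k/K)$ with
\[ e^i_{t^i_n} = \omega_n[\ep_i] \qand \alpha^i_n = \phi(\ep_i) . \]
By \eqref{E:cocycle}, a translation preserves the labels if and only if it
preserves the family $(\omega_n)$. Thus \textit{the full symmetry group of
$\rho_{K,\phi}$ is $H/K$.}

There is an easy way to recognize its dilation.
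Suppose that a $*$-representation $\sigma$ has orthonormal vectors $\xi_n$,
indexed by $n$ modulo $K$, with
\begin{equation}\label{E:model}
 \sigma(\omega_n[p])\,\xi_{n-p} = \phi(p)\,\xi_n
 \qforal n \in \bZ^k,\ p \in \bN_0^k .
\end{equation}
For $u$ of degree $p$, the vector $\sigma(u)^*\xi_n$ is then
$\ol{\phi(p)}\xi_{n-p}$ if $u = \omega_n[p]$, and is $0$ otherwise.
So the $\xi_n$ span a coinvariant subspace, and the compression to it is
$\rho_{K,\phi}$. If this subspace is cyclic, then $\sigma$ is the minimal
$*$-dilation of $\rho_{K,\phi}$.

\begin{example}\label{E:shift}
The passage from $\tau$ to $z$ in Lemma~\ref{L:twosided} cannot be omitted.
Consider the 2-graph with relations
\[
 e_1f_1 = f_1e_2, \quad e_1f_2 = f_1e_1, \quad
 e_2f_1 = f_2e_1, \quad e_2f_2 = f_2e_2 ,
\]
and let $G = \bZ^2/\bZ(0,1) = \bZ$. The labels of a group construction must
satisfy $e_{t^1_n}f_{t^2_{n-1}} = f_{t^2_n}e_{t^1_n}$.
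On the half line $n \le 0$, this holds for $t^1_0 = t^2_0 = 1$ and
$t^1_n = t^2_n = 2$, $n<0$. An extension to $n=1$ would require a relation
$e_if_1 = f_je_i$, and there is none.
So a partial group construction need not extend to $G$, contrary to
\cite[Theorem~4.4]{DY}.
\end{example}

\section{Decomposing Atomic Representations}

We can now prove the classification, which is
\cite[Theorems~5.3 and 5.4]{DY}. As in the proof given there, the symmetry
group of $\sigma$ is compared with that of its model by passing to
$\bZ^k/K$.

\begin{thm}\label{T:group}
Let $\sigma$ be an atomic $*$-representation with connected graph and symmetry
group $H$. Then there are $K \le H$ and $\phi \in \bT^k$ such that $\sigma$ is
the minimal $*$-dilation of the group construction $\rho_{K,\phi}$, which has
constant scalars and full symmetry group $H/K$.
\end{thm}

\begin{proof}
Let $(\omega_n)$ be the family for the class of tails of $\sigma$, and pick a
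standard vector $\eta_0$ with tail $\omega_0$. For $n \in \bZ^k$ and any
$p \in \bN_0^k$ with $p \ge n$, set
\[ \eta_n = \sigma(\omega_n[p])\,\sigma(\omega_0[p-n])^*\eta_0 . \]
The vector $\sigma(\omega_0[p-n])^*\eta_0$ has tail $\omega_{n-p}$.
By \eqref{E:cocycle}, increasing $p$ by $q$ only inserts the range projection
of $\sigma(\omega_{n-p}[q])$, which fixes this vector.
So $\eta_n$ is well defined. It is standard with tail $\omega_n$, and
\eqref{E:cocycle} gives
\[ \sigma(\omega_n[p])\,\eta_{n-p} = \eta_n \qforal p \in \bN_0^k . \]

If $h \in H$, then $\omega_{n+h} = \omega_n$. So the same isometry carries
$\eta_{n-p}$ to $\eta_n$ and $\eta_{n+h-p}$ to $\eta_{n+h}$. It follows that
\[ \chi(h) = \ip{\eta_{n+h},\eta_n} \]
is independent of $n$. Let $K = \{h \in H : \chi(h) \ne 0\}$.
Standard vectors are parallel or orthogonal, so
$\eta_{n+h} = \chi(h)\eta_n$ for all $h \in K$ and all $n$.
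Therefore $K$ is a group and $\chi$ is a character on it.
Moreover $\eta_m \perp \eta_n$ when $m-n \notin K$. This is the definition of
$K$ if $m-n \in H$, and otherwise the two tails are different.

Extend $\chi|_K$ to a character $\phi$ of $\bZ^k$, and put
$\xi_n = \ol{\phi(n)}\eta_n$. These vectors depend only on $n$ modulo $K$, are
orthonormal, and satisfy \eqref{E:model}.
Every standard vector is a multiple of some
$\sigma(uv^*)\eta_0 = \sigma(u)\eta_{-\deg v}$, so they span a cyclic subspace.
\end{proof}

To decompose $\sigma$, regard $\Gamma = \wh{H/K}$ as the group of characters
of $H$ which are trivial on $K$, with normalized Haar measure.
The restriction map $\bT^k \to \wh H$ is a surjective homomorphism of tori, so
it has continuous local sections. Hence we may choose extensions
$\tilde\psi \in \bT^k$ of $\psi \in \Gamma$ in a Borel fashion.

\begin{thm}\label{T:decomp}
With the notation of Theorem~$\ref{T:group}$,
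\[ \sigma \cong \int_\Gamma^\oplus \pi_{\phi\tilde\psi} \,d\psi , \]
which is a direct sum if $H/K$ is finite.
Each $\pi_{\phi\tilde\psi}$ is irreducible, and is the minimal $*$-dilation of
the irreducible group construction $\rho_{H,\phi\tilde\psi}$ on
$\ltwo(\bZ^k/H)$.
In particular, $\sigma$ is irreducible if and only if $H/K$ is trivial.
\end{thm}

\begin{proof}
Let $\Pi$ be the direct integral, acting on
$L^2(\Gamma) \otimes \ltwo([\omega_0])$, and put
\[ \xi_n(\psi) = \tilde\psi(n)\,\delta_{\omega_n} . \]
For $h \in H$ we have $\xi_{n+h}(\psi) = \psi(h)\xi_n(\psi)$.
So $\xi_n$ depends only on $n$ modulo $K$, and as $h$ runs through $H/K$, the
vectors $\xi_{n+h}$ form an orthonormal basis of
$L^2(\Gamma) \otimes \delta_{\omega_n}$.
Distinct cosets of $H$ give orthogonal subspaces. Also
\[
 \pi_{\phi\tilde\psi}(\omega_n[p])\,\xi_{n-p}(\psi)
 = \phi(p)\tilde\psi(p)\tilde\psi(n-p)\,\delta_{\omega_n}
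 = \phi(p)\,\xi_n(\psi) ,
\]
which is \eqref{E:model}.
Every tail in $[\omega_0]$ has the form $u\omega_n$, and $\Pi(u)$ maps
$L^2(\Gamma) \otimes \delta_{\omega_n}$ onto
$L^2(\Gamma) \otimes \delta_{u\omega_n}$. So the $\xi_n$ span a cyclic
subspace. Thus $\Pi$ and $\sigma$ are both minimal $*$-dilations of
$\rho_{K,\phi}$, and they are equivalent by \eqref{E:unique}.

The same calculation with $K=H$ shows that $\pi_{\phi'}$ is the minimal
$*$-dilation of $\rho_{H,\phi'}$ for every $\phi' \in \bT^k$.
We have seen that $\pi_{\phi'}$ is irreducible. So is $\rho_{H,\phi'}$,
because by \eqref{E:unique} a splitting of it would split its dilation.
Finally, if $K \ne H$, then $L^\infty(\Gamma)$ provides non-scalar operators
commuting with $\Pi$.
\end{proof}

Applying this to each component of the graph, we obtain:

\begin{cor}
Every irreducible atomic $*$-representation is the minimal $*$-dilation of a
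group construction. Every atomic $*$-representation is a direct sum of direct
integrals of irreducible ones.
\end{cor}

\begin{rem}
Suppose that $\sigma$ is given as the minimal $*$-dilation of some group
construction on $\bZ^k/K'$. For basis vectors of that model, at most one term
in \eqref{E:unique} is non-zero, and it has modulus one.
So the vectors $\sigma(u)\xi_g$ make $\sigma$ atomic with connected graph.
Consider the differences $p-q$ for which pulling a standard vector back by
degrees $p$ and $q$ gives parallel vectors.
Like $H_x$, this set is the same for all standard vectors.
It is $K'$ for the basis of the given model, and $K$ for $\eta_0$.
Thus the two theorems return the group that we started with.
\end{rem}

\section{Periodicity}

From now on $H = H_\theta$, and $\tau$ is a tail obtained by concatenating all
of the words in $\Fth$. We need only one fact about periodicity.
It is known from \cite[Proposition~3.7 and Theorem~7.1]{DY} and in greater
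generality from \cite{CKSS,HLRS}; the factoring argument below can be found in
\cite{Yang}.

\begin{lem}\label{L:period}
We have $H_\tau = H$. If $a,b \in \bN_0^k$ and $a-b \in H$, then for each word
$u$ of degree $a$, there is a word $u'$ of degree $b$ such that $ux = u'x$ for
all tails $x$.
\end{lem}

\begin{proof}
If $T^p\tau = T^q\tau$, then $T^p$ and $T^q$ agree on all shifts of $\tau$.
These are dense in $\Omega$, so $T^p = T^q$. Hence $H_\tau \subset H_x$ for
every $x$, and $H_\tau = H$.

Now write $a-b = p-q$ with $T^p = T^q$. Then $T^aT^q = T^bT^p = T^bT^q$, and
$T^q$ is surjective, so $T^a = T^b$.
Take any word $v$ of degree $b$, and factor $vu = v'u'$ with $\deg v' = a$.
Then $ux = T^b(vux) = T^a(v'u'x) = u'x$.
\end{proof}

\section{The Structure of the C*-algebra}

Let $\pi$ be the representation $\pi(u)\delta_x = \delta_{ux}$ on
$\ltwo([\tau])$, so that $\pi_\phi = \pi\gamma_\phi$, and let
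$\fA = \pi(\ca(\Fth))$.
Compression by long words is the device of Cuntz \cite{Cuntz}, and variants
appear in \cite{DY,BNR}. Here it excises a vector state in the sense of
\cite{AAP}.

\begin{lem}\label{L:simple}
Let $x \in [\tau]$ and $V_n = \pi(x[n\one])$. Then
\[
 \lim_{n\to\infty} \big\| V_n^*AV_n - \ip{A\delta_x,\delta_x} I \big\| = 0
 \qforal A \in \fA .
\]
Consequently, $\fA$ is simple.
\end{lem}

\begin{proof}
By linearity and density, we may take $A = \pi(uv^*)$.
Suppose first that $x = uy = vy$ for some tail $y$, so that
$\ip{A\delta_x,\delta_x} = 1$. Then $\deg u - \deg v \in H_x = H$.
Lemma~\ref{L:period} gives $u'$ of degree $\deg v$ with $\pi(u') = \pi(u)$,
and $u'y = vy$ forces $u' = v$. Thus $A = \pi(uu^*)$, and $V_n^*AV_n = I$ once
$n\one \ge \deg u$.

Otherwise $\ip{A\delta_x,\delta_x} = 0$, and the compact set
$\{(uy,vy) : y \in \Omega\}$ does not contain $(x,x)$.
So for large $n$ it is disjoint from $x[n\one]\Omega \times x[n\one]\Omega$.
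This says that every matrix entry of $V_n^*AV_n$ is zero.

A non-zero ideal of $\fA$ contains a positive $A \ne 0$, which has some
non-zero diagonal entry $\ip{A\delta_x,\delta_x}$.
For large $n$, the element $V_n^*AV_n$ of the ideal is then invertible.
\end{proof}

Let $H^\perp \le \bT^k$ be the annihilator of $H$. For $x \in [\tau]$ with
$T^px = T^q\tau$, the coset $D(x) = p-q+H$ is well defined because
$H_\tau = H$, and $D(ux) = \deg u + D(x)$.
So for $\psi \in H^\perp$, conjugation by the diagonal unitary with entries
$\psi(D(x))$ is an automorphism $\beta_\psi$ of $\fA$ satisfying
$\beta_\psi\pi_\phi = \pi_{\psi\phi}$.

\begin{thm}\label{T:structure}
The map $\Theta(X)(\phi) = \pi_\phi(X)$ is an isomorphism of $\ca(\Fth)$ onto
\[
 \fB = \{ f \in \rC(\bT^k,\fA) :
 f(\psi\phi) = \beta_\psi(f(\phi))
 \text{ for } \psi \in H^\perp,\ \phi \in \bT^k \} .
\]
Thus $\ca(\Fth)$ is the section algebra of a locally trivial bundle over
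$\wh H \cong \bT^s$ with simple fibre $\fA$, where $s$ is the rank of $H$.
If $\bZ^k/H$ is torsion free, then
\[ \ca(\Fth) \cong \rC(\bT^s) \otimes \fA . \]
\end{thm}

\begin{proof}
Clearly $\Theta$ is a $*$-homomorphism into $\fB$.
If $\Theta(X) = 0$, then
$\pi(\Phi(X^*X)) = \int \pi_\phi(X^*X)\,d\phi = 0$.
Since $\fF$ is simple and $\Phi$ is faithful, $X = 0$.

For $h = a-b \in H$, use Lemma~\ref{L:period} to define
$W_h = \sum_{\deg u = a} uu'^*$. As $\pi(u') = \pi(u)$, we have
\[ \Theta(W_h)(\phi) = \phi(h) I . \]
The average
$(Ef)(\phi) = \int_{H^\perp} \beta_\psi^{-1}(f(\psi\phi))\,d\psi$
is a contraction on $\rC(\bT^k,\fA)$ which fixes $\fB$.
The functions $f(\phi) = \phi(n)\pi_\phi(uv^*)$, $n \in \bZ^k$, span a dense
subspace of $\rC(\bT^k,\fA)$. For these,
$Ef = \big(\int_{H^\perp}\psi(n)\,d\psi\big) f$, which is
$\Theta(W_n uv^*)$ if $n \in H$ and is $0$ otherwise.
So $E$ maps into the range of $\Theta$, and $\Theta$ is onto $\fB$.

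Local sections of $\bT^k \to \bT^k/H^\perp = \wh H$ trivialize $\fB$ locally.
If $\bZ^k/H$ is torsion free, then $\bZ^k = H \oplus L$ for some subgroup $L$,
and $\bT^k = H^\perp \times L^\perp$. Restriction to $L^\perp \cong \bT^s$ is
then an isomorphism of $\fB$ onto $\rC(\bT^s,\fA)$.
\end{proof}

The corollaries drawn in \cite{DY} remain valid for every $\Fth$.
The simplicity criterion is due to Kumjian and Pask \cite{KP} and to Robertson
and Sims \cite{RS}.

\begin{cor}
The map $h \mapsto W_h$ is a homomorphism of $H$ into the central unitaries of
$\ca(\Fth)$. The centre is their closed span, and is isomorphic to
$\rC(\bT^s)$. The algebra $\ca(\Fth)$ is simple if and only if $H = \{0\}$.
\end{cor}

\begin{proof}
Each evaluation maps $\fB$ onto $\fA$, which has trivial centre.
So the centre of $\fB$ consists of the $H^\perp$-invariant scalar functions.
These are spanned by the functions $\phi \mapsto \phi(h)$, $h \in H$.
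If $H \ne \{0\}$, the centre is therefore non-trivial.
If $H = \{0\}$, then $\fB \cong \fA$.
\end{proof}

The proof of \cite[Theorem~8.5]{DY} lifts characters of $H$ to $\bT^k$
locally, and then treats the result as one continuous function on $\bT^s$.
When $\bZ^k/H$ has torsion, there is no continuous global lifting.
We end by showing that the conclusion itself can fail.

Only this example uses K-theory, through three standard facts.
First, $K_0(\cO_3) = \bZ/2\bZ$ and $K_1(\cO_3) = 0$ \cite{CuntzK}.
Second, the sequence $K_0(A) \to K_0(A \rtimes \bZ) \to K_1(A)$ is exact
\cite{PV}.
Third, if a finite graph is strongly connected, is not a cycle, and has vertex
matrix $M$, then its C*-algebra is simple, and its $K_0$-group is the cokernel
of $I - M^t$ \cite[Chapters~4 and 7]{Raeburn}.
The change of generators below is of the kind used by Cuntz and Evans
\cite{CE}.

\begin{example}\label{E:counter}
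Let $i \mapsto \bar\imath$ be the transposition $(1\,2)$ of $\{1,2,3\}$, and
let $\Fth$ be the 2-graph with relations
\[ e_if_j = f_{\bar\imath}\,e_j \qforal 1 \le i,j \le 3 . \]
We claim that \textit{$\ca(\Fth)$ is not isomorphic to
$\rC(\bT^s) \otimes \fA'$ for any $s$ and any simple C*-algebra $\fA'$.}

The unitary $U = \sum_i f_ie_i^*$ satisfies $f_i = Ue_i$. The relations become
$e_iUe_j = Ue_{\bar\imath}e_j$, that is, $e_iU = Ue_{\bar\imath}$.
Conversely, three Cuntz isometries $e_i$ and a unitary $U$ with this property
give a $*$-representation of $\Fth$.
So $\ca(\Fth) \cong \cO_3 \rtimes \bZ$, and its $K_0$-group is finite.

Let $\fD$ be the C*-algebra of the graph with two vertices, two loops at each
vertex, and one edge in each direction between them. It is simple, and
\[
 M = \begin{bmatrix} 2&1\\1&2 \end{bmatrix}, \qquad
 K_0(\fD) = \bZ^2/\bZ(1,1) \cong \bZ .
\]
Let $p_\pm$ be the vertex projections.
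Add the six edge partial isometries in pairs to form Cuntz isometries
$S_1,S_2,S_3$, where $S_1$ and $S_2$ each use one loop at each vertex, and
$S_3$ uses the other two edges.
Then $p_+ - p_-$ commutes with $S_1$ and $S_2$, and anticommutes with $S_3$.
Hence
\[
 e_1 \mapsto \frac{S_1+S_3}{\sqrt2}, \quad
 e_2 \mapsto \frac{S_1-S_3}{\sqrt2}, \quad
 e_3 \mapsto S_2, \quad U \mapsto p_+ - p_-
\]
defines a $*$-homomorphism of $\ca(\Fth)$ into $\fD$.
It is onto, because the edge partial isometries are the products $S_ip_\pm$.

Suppose that $\ca(\Fth) \cong \rC(\bT^s) \otimes \fA'$ with $\fA'$ simple.
In a simple quotient the central factor maps to scalars, so $\fD \cong \fA'$.
The inclusion of $\fA'$ as the constant functions has a left inverse, given by
evaluation at a point. So $K_0(\fD) \cong \bZ$ embeds in the finite group
$K_0(\ca(\Fth))$, which is absurd.

In this example $H_\theta = \bZ(2,-2)$. Indeed, $U^2$ is a central unitary of
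degree $(-2,2)$, so $(2,-2) \in H_\theta$. The map $u \mapsto u'$ of
Lemma~\ref{L:period} is a bijection, so counting words gives
$H_\theta \subset \bZ(1,-1)$. Equality is excluded by
Theorem~\ref{T:structure}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AAP} C.A. Akemann, J. Anderson and G.K. Pedersen,
\textit{Excising states of C*-algebras},
Canad. J. Math. \textbf{38} (1986), 1239--1260.

\bibitem{BSW} A. Brothier, A. Sims and D. Wijesena,
\textit{Classification of representations of higher-rank graph C*-algebras},
preprint, 2026, arXiv:2604.15883.

\bibitem{BNR} J.H. Brown, G. Nagy and S. Reznikoff,
\textit{A generalized Cuntz--Krieger uniqueness theorem for higher-rank graphs},
J. Funct. Anal. \textbf{266} (2014), 2590--2609.

\bibitem{CKSS} T.M. Carlsen, S. Kang, J. Shotwell and A. Sims,
\textit{The primitive ideals of the Cuntz--Krieger algebra of a row-finite
higher-rank graph with no sources},
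J. Funct. Anal. \textbf{266} (2014), 2570--2589.

\bibitem{Cuntz} J. Cuntz,
\textit{Simple C*-algebras generated by isometries},
Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{CuntzK} J. Cuntz,
\textit{K-theory for certain C*-algebras},
Ann. of Math. \textbf{113} (1981), 181--197.

\bibitem{CE} J. Cuntz and D.E. Evans,
\textit{Some remarks on the C*-algebras associated with certain topological
Markov chains}, Math. Scand. \textbf{48} (1981), 235--240.

\bibitem{DP} K.R. Davidson and D.R. Pitts,
\textit{Invariant subspaces and hyper-reflexivity for free semigroup algebras},
Proc. London Math. Soc. \textbf{78} (1999), 401--430.

\bibitem{DPY} K.R. Davidson, S.C. Power and D. Yang,
\textit{Atomic representations of rank 2 graph algebras},
J. Funct. Anal. \textbf{255} (2008), 819--853.

\bibitem{DYperiod} K.R. Davidson and D. Yang,
\textit{Periodicity in rank 2 graph algebras},
Canad. J. Math. \textbf{61} (2009), 1239--1261.

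\bibitem{DY} K.R. Davidson and D. Yang,
\textit{Representations of higher rank graph algebras},
New York J. Math. \textbf{15} (2009), 169--198; arXiv:0804.3802.

\bibitem{FGJKP} C. Farsi, E. Gillaspy, P. Jorgensen, S. Kang and J. Packer,
\textit{Purely atomic representations of higher-rank graph C*-algebras},
arXiv:1806.03570.

\bibitem{HLRS} A. an Huef, M. Laca, I. Raeburn and A. Sims,
\textit{KMS states on the C*-algebra of a higher-rank graph and periodicity in
the path space}, J. Funct. Anal. \textbf{268} (2015), 1840--1875.

\bibitem{KP} A. Kumjian and D. Pask,
\textit{Higher rank graph C*-algebras},
New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{KPS} A. Kumjian, D. Pask and A. Sims,
\textit{Simplicity of twisted C*-algebras of higher-rank graphs and crossed
products by quasifree actions}, arXiv:1411.3860.

\bibitem{PV} M. Pimsner and D. Voiculescu,
\textit{Exact sequences for K-groups and Ext-groups of certain cross-product
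C*-algebras}, J. Operator Theory \textbf{4} (1980), 93--118.

\bibitem{Raeburn} I. Raeburn,
\textit{Graph algebras}, CBMS Regional Conference Series in Mathematics
\textbf{103}, Amer. Math. Soc., 2005.

\bibitem{RS} D.I. Robertson and A. Sims,
\textit{Simplicity of C*-algebras associated to higher-rank graphs},
Bull. London Math. Soc. \textbf{39} (2007), 337--344.

\bibitem{SW} A. Sims and D.P. Williams,
\textit{The primitive ideals of some \'etale groupoid C*-algebras},
Algebr. Represent. Theory \textbf{19} (2016), 255--276; arXiv:1501.02302.

\bibitem{SZ} A. Skalski and J. Zacharias,
\textit{Poisson transform for higher-rank graph algebras and its applications},
J. Operator Theory \textbf{63} (2010), 425--454.

\bibitem{Yang} D. Yang,
\textit{Periodic $k$-graph algebras revisited},
J. Aust. Math. Soc. \textbf{99} (2015), 267--286; arXiv:1403.6848.

\end{thebibliography}

\end{document}
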